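\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,esint,a4wide}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,dx}
\newcommand{\data}{\mathtt{data}}
\newcommand{\M}{\mathbf{M}_1}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divo}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Measure data problems with rough double phase]{Global gradient estimates for elliptic measure data problems with rough double phase}
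\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove weighted Calder\'on--Zygmund estimates up to the boundary for
\[ -\divo\,(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=\mu \]
with a measure $\mu$, for all $1<p<q<\infty$. The H\"older continuity of $a(\cdot)$ and the upper bound on $q$ are replaced by a single mean oscillation condition, which allows discontinuous and unbounded coefficients. The result holds in almost convex domains and extends to generalized Orlicz growth. Under a Muckenhoupt type condition with no smallness, we show that the estimate holds for a given exponent if and only if it holds for $\mu=0$.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the integrability of the gradient for equations of the type
\begin{equation}\label{model}
-\divo\,(|Du|^{p-2}Du+a(x)|Du|^{q-2}Du)=\mu\quad\text{in }\Omega .
\end{equation}
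Throughout, $\Omega\subset\R^n$ is a bounded open set, $n\ge2$, $1<p<q<\infty$, $a(\cdot)\ge0$, and $\mu$ is a finite signed Borel measure on $\Omega$, extended by zero. The operator comes from Zhikov's models of composite materials \cite{Zh}. For solutions of finite energy, gradient regularity was established in \cite{CM15,BCM} when $a\in C^{0,\alpha}$ and $q/p\le1+\alpha/n$. Local and global Calder\'on--Zygmund estimates in that setting are found in \cite{CM16,BO}.

When $a\equiv0$, the integrability of $|Du|^{p-1}$ is governed by the fractional maximal function
\[ \M(\mu)(x)\coloneqq\sup_{r>0}r^{1-n}|\mu|(B_r(x)). \]
The local estimates are due to Mingione \cite{Min}. Global weighted estimates in Reifenberg flat domains are due to Phuc \cite{Ph} and, for $p$ close to one, to Nguyen and Phuc \cite{NP}.

For \eqref{model}, the size of the flux is $h(x,|Du|)$, where
\begin{equation}\label{def.h}
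h(x,t)\coloneqq t^{p-1}+a(x)t^{q-1}.
\end{equation}
Song and Youn \cite{SY}, for $2\le p\le n$, and Song, Youn and Zatorska-Goldstein \cite{SYZ}, for $2-1/n<p<2$, proved that $\M(\mu)\in L^\gamma_\loc$ implies $h(\cdot,|Du|)\in L^\gamma_\loc$ for every $\gamma>1$, provided
\begin{equation}\label{old}
a\in C^{0,\alpha},\qquad 0<\alpha\le1,\qquad \frac{q-1}{p-1}<1+\frac{\alpha}{n-1}.
\end{equation}
Baroni \cite{Ba} then obtained pointwise Riesz potential bounds for the flux. He assumes \eqref{old} if $2-1/n<p\le n$, and $a\in C^{0,\alpha}$ with $q/p\le1+\alpha/n$ if $p>n$. All these estimates are interior and need a H\"older continuous coefficient. Global estimates, the range $p\le2-1/n$ and the case of equality in \eqref{old} are listed as open in \cite[Remark 1.3]{SY}. Discontinuous modulating coefficients have been considered in \cite{ADKO,Disc}, and mean oscillation conditions for generalized Orlicz growth in \cite{HLO}. We know of no counterpart of those works for measure data.

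Our main purpose is to carry the estimates of \cite{SY,SYZ} up to the boundary while dispensing with the continuity and the boundedness of $a(\cdot)$. The same proof covers every $p>1$ and the case of equality.

\subsection{Assumptions and main results}
We deal with the problem
\begin{equation}\label{main.eq}
-\divo A(x,Du)=\mu\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $A:\R^n\times\R^n\to\R^n$ is a Carath\'eodory map with $A(x,0)=0$. For some $0<\nu\le L$ it satisfies
\begin{equation}\label{growth}
\left\{\begin{aligned}
|A(x,z_1)-A(x,z_2)|&\le L\,t^{-1}h(x,t)|z_1-z_2|,\\
(A(x,z_1)-A(x,z_2))\cdot(z_1-z_2)&\ge\nu\,t^{-1}h(x,t)|z_1-z_2|^2
\end{aligned}\right.
\end{equation}
whenever $t=|z_1|+|z_2|>0$. In the double phase case \eqref{def.h}, we take $0\le a\in L^1_\loc(\R^n)$ and require
\begin{equation}\label{A.x}
|A(x_1,z)-A(x_2,z)|\le L|a(x_1)-a(x_2)||z|^{q-1}.
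\end{equation}
Up to the values of $\nu$ and $L$, these conditions follow from those of \cite{SY,SYZ}. We write
\[ \data\coloneqq(n,p,q,\nu,L),\qquad H(x,t)\coloneqq t\,h(x,t),\qquad F_u\coloneqq h(\cdot,|Du|). \]

Cubes $Q$ are open with sides parallel to the axes, $\ell(Q)$ is the side length, and $(f)_Q$ is the mean of $f$ over $Q$. Our hypothesis on the coefficient is
\begin{equation}\label{a.osc}
\fint_Q|a-(a)_Q|\dx\le\delta\,(a)_Q+\Lambda\,\ell(Q)^\beta,\qquad \beta\coloneqq\frac{(n-1)(q-p)}{p-1}.
\end{equation}
The number $\delta$ will be small, while $\Lambda>0$ is arbitrary. Our hypothesis on the domain is
\begin{equation}\label{dom}
|(\Omega\cap Q)\setminus U|\le\delta|Q|\quad\text{for some open convex, possibly empty, set }U\subset\Omega\cap Q .
\end{equation}

Functions in the energy space $W^{1,H}_0(\Omega)$, defined in Section \ref{sec.spaces}, are extended by zero. Let $V\subset\R^n$ be open and $\mu\in L^\infty(\Omega)$. We call $u\in W^{1,H}_0(\Omega)$ a \emph{weak solution in $V$} if
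\[ \int A(x,Du)\cdot D\varphi\dx=\int\varphi\mu\dx\qquad\text{for all }\varphi\in W^{1,H}_0(\Omega\cap V). \]
If $\mu=0$, we call it a \emph{homogeneous solution in $V$}. Let $T_k(t)\coloneqq\max\{-k,\min\{t,k\}\}$. If $u$ is measurable and $T_ku\in W^{1,1}_0(\Omega)$ for all $k>0$, then $Du$ is defined by $DT_ku=\one_{\{|u|<k\}}Du$, as in \cite{B6}.

\begin{definition}
Such a function $u$ is a SOLA to \eqref{main.eq} if there are weak solutions $u_j$ in $\R^n$, with data $\mu_j\in L^\infty(\Omega)$, such that $u_j\to u$ and $Du_j\to Du$ in measure, $\mu_j\to\mu$ weakly$^*$, and $\limsup_j|\mu_j|(B)\le|\mu|(\overline B)$ for every ball $B$.
\end{definition}

This includes the SOLA of \cite{BG,SY,SYZ}. Recall that a weight $\omega$ belongs to $A_\infty$ if there is a pair $[\omega]=(C_\omega,\theta)$, with $\theta\in(0,1]$, such that $\omega(E)\le C_\omega(|E|/|Q|)^\theta\omega(Q)$ for all cubes $Q$ and measurable $E\subset Q$. We put $\Omega^*\coloneqq\{x:\dist(x,\Omega)<\diam\Omega\}$.

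\begin{theorem}\label{main.thm}
For every $\gamma\in(0,\infty)$ and $\omega\in A_\infty$ there is $\delta\equiv\delta(\data,\gamma,[\omega])>0$ with the following property. Assume \eqref{def.h}, \eqref{growth} and \eqref{A.x}. Assume that, for some $\Lambda,R>0$, conditions \eqref{a.osc} and \eqref{dom} hold for all cubes with $\ell(Q)\le R$. Then \eqref{main.eq} has a SOLA, and every SOLA satisfies
\begin{equation}\label{global}
\int_\Omega[h(x,|Du|)]^\gamma\omega\dx\le C\int_{\Omega^*}[\M(\mu)]^\gamma\omega\dx .
\end{equation}
Moreover, for every cube with $\ell(2Q)\le R$,
\begin{equation}\label{local}
\left(\frac1{\omega(Q)}\int_QF_u^\gamma\,\omega\dx\right)^{1/\gamma}\le c\fint_{2Q}F_u\dx+c_\gamma\left(\frac1{\omega(Q)}\int_Q[\M(\mu)]^\gamma\omega\dx\right)^{1/\gamma}.
\end{equation}
The constants depend only on $\data$, $\gamma$, $[\omega]$ and an upper bound for $\Theta\coloneqq\Lambda[|\mu|(\Omega)]^{(q-p)/(p-1)}$, except that $C$ also depends on $\diam\Omega/R$. In addition:
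\begin{itemize}
\item[(i)] For \eqref{local}, conditions \eqref{a.osc} and \eqref{dom} are needed only on subcubes of $2Q$.
\item[(ii)] If $\omega\equiv1$, $\gamma\ge1$ and $\Theta\le\Theta_0$ for a suitable $\Theta_0(\data,\gamma)>0$, then $c\equiv c(\data)$.
\item[(iii)] If $|\Omega\cap B_r(x)|\ge c_\Omega r^n$ for all $x\in\Omega$ and $r\le\diam\Omega$, then $\Omega^*$ may be replaced by $\Omega$, with $C$ depending also on $c_\Omega$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem.ex}
For every $\delta>0$, condition \eqref{a.osc} holds with suitable $\Lambda$ and $R$ for each of the following coefficients, and hence for their sums.
\begin{itemize}
\item[(a)] $a\in C^{0,\alpha}$ with $(q-1)/(p-1)\le1+\alpha/(n-1)$, that is, $\beta\le\alpha$. Here $\Lambda=c(n)[a]_\alpha R^{\alpha-\beta}$.
\item[(b)] $a^{1/\beta}$ is Lipschitz, for instance $a=\dist(\cdot,Z)^\beta$ with an arbitrary set $Z\ne\emptyset$. This follows from $(s+t)^\beta\le(1+\delta)s^\beta+c_\delta t^\beta$. Compare the classes introduced in \cite{BCDM}.
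\item[(c)] $\log a\in VMO(\R^n)$, by the John--Nirenberg inequality. Such a coefficient may have essential lower limit $0$ and essential upper limit $\infty$ at the same point.
\end{itemize}
In (b) and (c) there is no restriction on $q$. Condition \eqref{dom} holds for convex domains, $C^1$ domains, sufficiently flat Reifenberg domains, and finite intersections of these. It is a measure theoretic relative of the quasiconvexity of \cite{JLW}.

Condition \eqref{dom} is trivial when $Q\subset\Omega$, and \eqref{old} gives $\Theta\le\Theta_0$ for small $R$. Hence (i), (ii) and a covering of balls by cubes yield the main theorems of \cite{SY,SYZ}, now with constants and radius independent of $u$. Those papers define $a$ and $A$ only on a domain $\Omega$. This is no obstacle to \eqref{global}: by \eqref{A.x}, $A$ is a Lipschitz function of the value $a(x)$, so it extends along with any H\"older extension of $a$ that takes values in $\overline{a(\Omega)}$.
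\end{remark}

The form \eqref{def.h} of $h$ is not essential. Let $h$ be any Carath\'eodory function such that
\begin{equation}\label{h.gen}
s^{p-1}h(x,t)\le h(x,st)\le s^{q-1}h(x,t)\quad(s\ge1,\ t\ge0),\qquad 0<h(\cdot,1),\ h(\cdot,1)^{-\frac1{p-1}}\in L^1_\loc(\R^n).
\end{equation}
Put $h_Q(t)\coloneqq(h(\cdot,t))_Q$ and $A_Q(z)\coloneqq(A(\cdot,z))_Q$. Given $m_0,R>0$, we call a pair $(Q,t)$ \emph{admissible} if $\ell(Q)\le R$ and $0<h_Q(t)\le m_0\ell(Q)^{1-n}$. This is the size of the flux at distance $\ell(Q)$ from a point mass $m_0$. We consider the condition
\begin{equation}\label{osc}
\fint_Q|A(x,z)-A_Q(z)|\dx\le\delta\,h_Q(|z|)\qquad\text{whenever $(Q,|z|)$ is admissible.}
\end{equation}

\begin{theorem}\label{thm.gen}
Theorem \ref{main.thm} remains true if \eqref{def.h}, \eqref{A.x} and \eqref{a.osc} are replaced by \eqref{h.gen} and \eqref{osc}, and $\Theta$ is replaced by $|\mu|(\Omega)/m_0$.
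\end{theorem}

Without smallness one cannot expect every $\gamma$, even for linear equations, but the range of $\gamma$ can still be characterized. Put $\varrho_{Q,t}\coloneqq h(\cdot,t)/h_Q(t)$ and $n'\coloneqq n/(n-1)$. Suppose only that, for some $\kappa\in(1,n']$ and $K\ge1$,
\begin{equation}\label{muck}
\fint_Q\left(\varrho_{Q,t}^{\kappa}+\varrho_{Q,t}^{-\kappa/(p-1)}\right)dx\le K\qquad\text{whenever $(Q,t)$ is admissible.}
\end{equation}
In the double phase case this holds, for example, if $a(x)\le c\,(a(y)+|x-y|^\beta)$ for all $x,y$. The field $A$ may then be merely measurable in $x$. We measure the size of a function by
\[ \N(f;V)\coloneqq\sup_I\frac1{|I|}\int_{V\cap\{f\in I\}}H(x,|Df|)\dx, \]
where $I$ ranges over bounded open intervals. We say that $\mathrm{RH}(s,m,N)$ holds if
\[ \left(\fint_QF_w^s\dx\right)^{1/s}\le N\fint_{2Q}F_w\dx \]
whenever $\ell(2Q)\le R$ and $w$ is a homogeneous solution in $2Q$ with $\N(w;2Q)\le m$.

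\begin{theorem}\label{thm.iff}
Let $\Omega$ be any bounded open set, and assume \eqref{growth}, \eqref{h.gen} and \eqref{muck}. For $\gamma\in(1,\infty)$ and $\omega\equiv1$, the following are equivalent.
\begin{itemize}
\item[(a)] For every $m>0$ there is $N$ such that $\mathrm{RH}(\gamma,m,N)$ holds.
\item[(b)] For every $m>0$ there are $c,c_\gamma$ such that \eqref{local} holds whenever $\ell(2Q)\le R$ and $u$ is either a SOLA with $2|\mu|(\Omega)\le\nu m$ or a weak solution in $2Q$ with $\N(u;2Q)\le m$.
\end{itemize}
They imply \eqref{global} for every SOLA, with $C$ depending on $\mu$ only through an upper bound for $|\mu|(\Omega)$.
\end{theorem}

Finally, the term $\ell(Q)^\beta$ in \eqref{a.osc} cannot be multiplied by a factor that tends to infinity as $\ell(Q)\to0$, however slowly. In view of the inequality in Remark \ref{rem.ex}(b), this follows from the next result.

\begin{theorem}\label{thm.sharp}
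Let $\varpi:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\varpi(r)/r\to\infty$ as $r\to0$. There is a bounded $a\ge0$ with $|a(x)^{1/\beta}-a(y)^{1/\beta}|\le\varpi(|x-y|)$ and the following property. For \eqref{model} in $\Omega=B_1$, with $\omega\equiv1$ and any $\gamma>1$, no choice of $c,c_\gamma,R$ makes \eqref{local} valid for all SOLA with $|\mu|(\Omega)\le1$ and all $2Q\Subset\Omega$ with $\ell(2Q)\le R$.
\end{theorem}

We do not claim that \eqref{a.osc} or \eqref{dom} is necessary for an individual operator; the exact criterion is Theorem \ref{thm.iff}. Our $\delta$ comes from a compactness argument and is not explicit.

\subsection{Technical novelties}
The proofs in \cite{SY,SYZ} separate two phases according to the pointwise size of $a(\cdot)$. They absorb errors by a positive power of the radius, which the strict inequality in \eqref{old} supplies. Neither device is available here, so we work with $\N$ instead.

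The truncation estimates of \cite{BG,B6} bound $\N(u;\R^n)$ by $|\mu|(\Omega)/\nu$. Our key Lemma \ref{lem.key} shows that, for an arbitrary function $f$, a bound on $\N(f;Q)$ controls $h(\cdot,|Df|)$ in some $L^\chi$ with $\chi>1$. This replaces the reverse H\"older estimates of \cite{SY,SYZ}. It also keeps the flux on every cube within a fixed multiple of the admissible range.

To remove that multiple, we prove by De Giorgi's method that $\N$ decays geometrically for homogeneous solutions (Lemma \ref{lem.decay}). This is why $\delta$ is independent of $\Lambda$ and $\mu$. A Kato type inequality shows that $\N$ stays bounded under homogeneous replacement, which leads to a short comparison estimate for all $p>1$ (Lemma \ref{lem.comp}). For the $p$-Laplacian with small $p$, such an estimate was found by another method in \cite{NP}. The final real variable argument, and the idea of reducing to homogeneous equations, are those of Caffarelli and Peral \cite{CP} and Shen \cite{Sh}.

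Section \ref{sec.pre} collects the preliminaries, and Section \ref{sec.flux} contains the key lemma. Homogeneous equations are studied in Section \ref{sec.ref} and the comparison estimate in Section \ref{sec.comp}. The theorems are proved in Section \ref{sec.proof}.

\section{Preliminaries}\label{sec.pre}
\subsection{Notation}
From now on \eqref{growth} and \eqref{h.gen} are in force. In particular, $|A(x,z)|\le Lh(x,|z|)$ and $A(x,z)\cdot z\ge\nu H(x,|z|)$. Cubes have side at most $R$, and every local argument uses the hypotheses only on subcubes of the largest cube it mentions. Under \eqref{muck}, generic constants $c\ge1$ depend on $\data_*\coloneqq(\data,\kappa,K)$. Dependence on a ratio $m/m_0$ always means dependence on an upper bound for it. The cube of side $\rho$ centered at the origin is $Q_\rho$, and $s'\coloneqq s/(s-1)$ for an exponent $s>1$.

If \eqref{dom} holds with $\delta\le1/4$, then
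\begin{equation}\label{density}
|Q\setminus\Omega|\ge|Q|/4\qquad\text{whenever the center of $Q$ is not in $\Omega$.}
\end{equation}
Indeed, $U$ is then disjoint from its reflection in the center.

Let $D$ be a cube of side $\ell$, or let $D=Q_9\setminus\overline{Q_2}$ and $\ell=1$. Poincar\'e's inequality for a truncation of $f\in W^{1,1}(D)$ gives De Giorgi's inequality: for $k<\tilde k$,
\begin{equation}\label{DG}
(\tilde k-k)\,|D\cap\{f\le k\}|\,|D\cap\{f\ge\tilde k\}|\le c(n)\,\ell\,|D|\int_{D\cap\{k<f<\tilde k\}}|Df|\dx .
\end{equation}

\subsection{Function spaces}\label{sec.spaces}
The function $H(x,t)$ is comparable to the convex function $\int_0^th(x,s)\,ds$, and the associated Musielak--Orlicz space $L^H$ is reflexive \cite{HH}. On bounded sets it embeds in $L^1$, by \eqref{h.gen}. For a bounded open set $V$, let $W^{1,H}_0(V)$ be the closure of $C_0^\infty(V)$ in the norm $\|D\varphi\|_{L^H}$.

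This space contains the Lipschitz functions with compact support in $V$. By weak compactness, it is stable under composition with Lipschitz functions vanishing at $0$. For the same reason, the product of bounded elements of $W^{1,H}_0(V_1)$ and $W^{1,H}_0(V_2)$ lies in $W^{1,H}_0(V_1\cap V_2)$. These facts justify all the test functions below. Dirichlet problems with bounded data are uniquely solvable in these spaces by the Browder--Minty theorem.

\subsection{Scaling and averaged growth}
For $x_0\in\R^n$ and $r,\lambda,t_0>0$, put $x=x_0+ry$ and
\begin{equation}\label{scale}
\tilde u(y)=\frac{u(x)}{rt_0},\qquad\tilde h(y,t)=\frac{h(x,t_0t)}\lambda,\qquad\tilde A(y,z)=\frac{A(x,t_0z)}\lambda,\qquad\tilde\mu(y)=\frac{r\mu(x)}\lambda .
\end{equation}
This preserves the equation, $\data_*$ and $\delta$. It divides $F_u$ and $\M(\mu)$ by $\lambda$, and it divides $m_0$, $\N$ and $|\mu|$ by $\lambda r^{n-1}$. We call $Q$ \emph{normalized} if $1\le\ell(Q)\le10$ and $h_Q(1)=1$. For any $\lambda$, the last equality can be achieved by the choice of $t_0$. On a normalized cube, $t^{q-1}\le h_Q(t)\le t^{p-1}$ for $t\le1$.

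For $\sigma\le1$, \eqref{h.gen} gives
\begin{equation}\label{enlarge}
h_Q(\sigma t)\le\sigma^{p-1}h_Q(t),\qquad\sigma^{q-p}\le\varrho_{Q,t}/\varrho_{Q,\sigma t}\le\sigma^{p-q}.
\end{equation}
Hence moment bounds such as \eqref{muck} persist, with a larger constant, when $m_0$ is multiplied by a fixed factor.

The next lemma is the argument of Gurov and Reshetnyak \cite{GR}, together with the observation that admissibility passes to subcubes.

\begin{lemma}\label{lem.JN}
Let $s\ge1$. If \eqref{osc} holds with $\delta\le\delta(\data,s)$, then $\fint_Q(\varrho_{Q,t}^s+\varrho_{Q,t}^{-s})\dx\le c(\data,s)$ for all admissible $(Q,t)$. In particular, \eqref{osc} with $\delta\le\delta_0(\data)$ implies \eqref{muck} with $\kappa=n'$ and $K\equiv K(\data)$.
\end{lemma}
\begin{proof}
Fix $z$ with $|z|=t$ and put $f\coloneqq A(\cdot,z)\cdot z/t$, so that $\nu h(\cdot,t)\le f\le Lh(\cdot,t)$. By \eqref{enlarge} we may assume that $(f)_Q\le\nu m_0\ell(Q)^{1-n}$. Suppose that $\eps\coloneqq\delta/\nu\le2^{-n-s-3}$.

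If a dyadic subcube $P$ satisfies $(f)_P\le\nu m_0\ell(P)^{1-n}$, then $(P,t)$ is admissible, so that
\[ \fint_P|f-(f)_P|\dx\le\eps(f)_P . \]
Each child $\tilde P$ then satisfies $|(f)_{\tilde P}-(f)_P|\le(f)_P/4$, and therefore $(f)_{\tilde P}\le\nu m_0\ell(\tilde P)^{1-n}$. By induction, these inequalities hold for all dyadic subcubes.

The maximal dyadic cubes with $|(f)_P-(f)_Q|>(f)_Q/3$ have total measure at most $3\eps|Q|$. They satisfy $(f)_P/(f)_Q\in[1/2,2]$, and $f/(f)_Q\in[1/2,2]$ a.e.\ outside them. Iterating, we get
\[ |Q\cap\{f/(f)_Q\notin[2^{-k},2^k]\}|\le(3\eps)^k|Q|\le2^{-k(s+1)}|Q|, \]
and summation over $k$ ends the proof.
\end{proof}

\begin{lemma}\label{lem.J}
Assume \eqref{muck}, and define $p_1>1$ by $1/p_1=1/p+1/(p'\kappa)$. If $(Q,t)$ is admissible and $G\ge0$ is measurable, then
\begin{equation}\label{J}
\left(\fint_QG^{p_1}\dx\right)^{1/p_1}\le t+ct\left(\frac1{t\,h_Q(t)}\fint_QH(x,G)\dx\right)^{1/p}.
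\end{equation}
Now let $Q$ be normalized, and let $c$ depend also on an upper bound for $1/m_0$. Then \eqref{J} holds for all $t\le1$, and
\begin{equation}\label{J2}
\|G\|_{L^{p_1}(Q)}\le c\max\{E^{1/p},E^{1/q}\},\qquad E\coloneqq\int_QH(x,G)\dx .
\end{equation}
Suppose moreover that $P\subset Q$ is a cube with $\ell(P)\ge1$, that $\N(f;P)\le c$, and that both $P\cap\{f\le b\}$ and $P\cap\{f\ge b\}$ have measure at least $1/c$. Then, for $k\ge1$ and with a larger $c$,
\begin{equation}\label{tail}
\int_{P\cap\{|f-b|<k\}}|Df|\dx\le ck^{1/p},\qquad|P\cap\{|f-b|>k\}|\le ck^{-1/p'}.
\end{equation}
\end{lemma}
\begin{proof}
On $\{G>t\}$ we have $(G/t)^p\varrho_{Q,t}\le H(x,G)/(t\,h_Q(t))$. H\"older's inequality and \eqref{muck} thus give \eqref{J}. In the normalized case, use \eqref{enlarge}, and take $t=\min\{1,E^{1/q}\}$ to get \eqref{J2}. Finally, \eqref{tail} follows from \eqref{J2} and \eqref{DG}.
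\end{proof}

\subsection{A real variable lemma}
We use the following form of the argument of \cite{CP,Sh}.

\begin{lemma}\label{lem.real}
Let $0\le F\in L^1(2Q_*)$, let $g\ge0$ be measurable, and let $\omega\in A_\infty$, $\Gamma\ge1$ and $\gamma,\eps,\eta>0$. Suppose that $\fint_{2Q}(F-\Gamma\lambda)_+\dx\le\eps\lambda$ whenever $\lambda>0$ and $Q\subsetneq Q_*$ is a dyadic subcube with
\begin{equation}\label{stop}
\fint_{3Q}F\dx\le\lambda\le2^n\fint_{2Q}F\dx,\qquad\inf_Qg\le\eta\lambda .
\end{equation}
There is $c_0\equiv c_0(n)\ge1$ such that, if
\begin{equation}\label{small}
C_\omega(c_0\eps/\Gamma)^\theta(2^{n+1}\Gamma)^\gamma\le1/2,
\end{equation}
then
\[ \int_{Q_*}F^\gamma\omega\dx\le2(2^{n+1}\Gamma)^\gamma\left[\omega(Q_*)(F)_{2Q_*}^\gamma+\eta^{-\gamma}\int_{Q_*}g^\gamma\omega\dx\right]. \]
\end{lemma}
\begin{proof}
For $x\in Q_*$, let $\mathcal M(x)$ be the supremum of $(F)_{2Q}$ over the dyadic subcubes $Q\ni x$. Then $F\le\mathcal M$ a.e. For $t>(F)_{2Q_*}$, the set $\{\mathcal M>t\}$ is the disjoint union of the maximal cubes $Q\subsetneq Q_*$ with $(F)_{2Q}>t$. The double of the parent of $Q$ contains $3Q$, so the first part of \eqref{stop} holds with $\lambda=2^nt$.

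Suppose that $\inf_Qg\le\eta t$. If $x\in Q$ and $\mathcal M(x)>2\Gamma\lambda$, then the mean of $(F-\Gamma\lambda)_+\one_{2Q}$ over some cube containing $x$ exceeds $\Gamma\lambda$. By the weak $(1,1)$ inequality, these points have measure at most $c_0\eps|Q|/\Gamma$. Summing over $Q$, we obtain
\[ \omega(\{\mathcal M>2^{n+1}\Gamma t\})\le C_\omega(c_0\eps/\Gamma)^\theta\omega(\{\mathcal M>t\})+\omega(Q_*\cap\{g>\eta t\}). \]
For the remaining $t$, bound the left-hand side by $\omega(Q_*)$. Multiply by $\gamma t^{\gamma-1}$, integrate over $(0,k)$, absorb by \eqref{small}, and let $k\to\infty$.
\end{proof}

\section{Integrability of the flux}\label{sec.flux}
Condition \eqref{muck} is assumed throughout Sections \ref{sec.flux}--\ref{sec.comp}. The following lemma involves no equation.

\begin{lemma}\label{lem.key}
There is $\chi\equiv\chi(q,\kappa)>1$ such that every $f\in W^{1,1}(Q)$ with $\N(f;Q)\le m$ satisfies
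\[ \left(\fint_Q[h(x,|Df|)]^\chi\dx\right)^{1/\chi}\le c\,m\,\ell(Q)^{1-n},\qquad c\equiv c(\data_*,m/m_0). \]
\end{lemma}
\begin{proof}
For $\sigma\le1$ we have $\N(\sigma f;Q)\le\sigma^{p-1}m$ and $h(x,|Df|)\le\sigma^{1-q}h(x,\sigma|Df|)$. So we may assume that $m\le m_0/\bar c$, where $\bar c(\data_*)\ge1$ is fixed below. By \eqref{scale}, we may assume that $Q=Q_1$ is normalized, $m=1$ and $m_0\ge\bar c$. We also assume that $0$ is a median of $f$.

\textit{Step 1: A weak type inequality.} We claim that
\begin{equation}\label{weak}
\int_{Q\cap\{|f|>k\}}[h(x,k)]^\kappa\dx\le c\qquad\text{for all }k>0 .
\end{equation}
It is enough to treat $\{f>k\}$. Put $k_j\coloneqq k(1-2^{-j/2})$ for $j\ge0$. Let $\mathcal F_j$ consist of the dyadic subcubes $P$ of side $2^{-j}$ such that
\[ |P\cap\{f\le k_j\}|\ge|P|/2,\qquad|P\cap\{f>k_{j+1}\}|\ge2^{-n-1}|P| . \]
These families together cover $\{f>k\}$ up to a null set. Indeed, let $x$ be a density point of this set and let $P_i\ni x$ be the dyadic cube of side $2^{-i}$. There is a first $i$ with $|P_i\cap\{f>k_i\}|>|P_i|/2$. It satisfies $i\ge1$, and $P_{i-1}\in\mathcal F_{i-1}$.

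Put $G_j\coloneqq|Df|\one_{\{k_j<f<k_{j+1}\}}$. By \eqref{DG}, each $P\in\mathcal F_j$ satisfies $(G_j)_P\ge2t_j$, where $t_j\coloneqq2^{j/2}k/c(n)$. Choose $t\le t_j$ with $h_P(t)=\min\{h_P(t_j),2^{j(n-1)}m_0\}$. Then $(P,t)$ is admissible, and \eqref{J} gives
\[ t_jh_P(t)\le(t_j/t)^p\,t\,h_P(t)\le c\fint_PH(x,G_j)\dx . \]
Since $\int_QH(x,G_j)\dx\le k_{j+1}-k_j\le c2^{-j}t_j$, summation yields
\[ \sum_{P\in\mathcal F_j}\min\{2^{-j(n-1)}h_P(t_j),m_0\}\le c, \]
with $c$ independent of $\bar c$. Fix $\bar c$ larger than this constant. Then every $(P,t_j)$ is admissible, and $\sum_{P\in\mathcal F_j}h_P(t_j)\le c2^{j(n-1)}$.

We have $h(x,k)\le c2^{-j(p-1)/2}h(x,t_j)$. Hence \eqref{muck} and $\kappa\le n'$ imply
\[ \sum_{P\in\mathcal F_j}\int_P[h(x,k)]^\kappa\dx\le c2^{-j(p-1)/2}\,2^{-jn}\Big(\sum_{P\in\mathcal F_j}h_P(t_j)\Big)^\kappa\le c2^{-j(p-1)/2}. \]
Summing over $j$ proves \eqref{weak}.

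\textit{Step 2: Summation over the levels.} Let $S_0\coloneqq Q\cap\{|f|\le1\}$ and $S_i\coloneqq Q\cap\{2^{i-1}<|f|\le2^i\}$ for $i\ge1$. Put $W\coloneqq h(\cdot,2^i)$ and $Z\coloneqq\max\{|Df|,2^i\}$. By \eqref{weak} for $i\ge1$, and \eqref{muck} for $i=0$, we have $\int_{S_i}W^\kappa\dx\le c$. Moreover,
\[ \int_{S_i}2^{-i}H(x,Z)\dx\le2+\int_{S_i}W\dx\le c . \]
The bound $h(x,Z)\le(2^{-i}Z)^{q-1}W$ can be rewritten as $h(x,Z)\le[2^{-i}H(x,Z)]^{1/q'}W^{1/q}$. Define $\chi_1>1$ by $1/\chi_1=1/q'+1/(q\kappa)$. H\"older's inequality gives $\|h(\cdot,|Df|)\|_{L^{\chi_1}(S_i)}\le c$.

Finally, $|S_i|\le c2^{-i/p'}$ by \eqref{tail}. With $\chi\coloneqq(1+\chi_1)/2$ we conclude that
\[ \int_Q[h(x,|Df|)]^\chi\dx\le c\sum_{i\ge0}|S_i|^{1-\chi/\chi_1}\le c .\qedhere \]
\end{proof}

For a bounded interval $I$, put $\phi_I(t)\coloneqq|I|^{-1}\int_0^t\one_I$. Let $u$ be a weak solution in $V$, and let $0\le\zeta\in C_0^\infty(V)$. Take $\phi=\phi_I$; if $\supp\zeta\subset\Omega$, we may add to $\phi$ any constant that keeps $|\phi|\le1$. Testing with $\phi(u)\zeta$ gives
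\begin{equation}\label{level}
\frac\nu{|I|}\int_{\{u\in I\}}H(x,|Du|)\zeta\dx\le\int\zeta|\mu|\dx+L\int|\phi(u)|F_u|D\zeta|\dx .
\end{equation}
In particular, $\N(u;\R^n)\le|\mu|(\Omega)/\nu$ when $V=\R^n$.

\begin{lemma}\label{lem.sola}
If $u$ is a SOLA and $Q$ is a cube, then $F_{u_j}\to F_u$ in $L^1(Q)$ and
\begin{equation}\label{morrey}
\fint_QF_u\dx\le c\,|\mu|(\Omega)\,\ell(Q)^{1-n},\qquad c\equiv c(\data_*,|\mu|(\Omega)/m_0).
\end{equation}
If \eqref{muck} holds on all cubes of side at most $R$, then a SOLA exists, and every SOLA is a distributional solution.
\end{lemma}
\begin{proof}
We have $\limsup_j\N(u_j;\R^n)\le|\mu|(\Omega)/\nu$. Lemma \ref{lem.key} and Vitali's theorem give the first two assertions. They also give $A(\cdot,Du_j)\to A(\cdot,Du)$ in $L^1(Q)$, and hence the last one.

For existence we follow \cite{B6}. Let $\mu_j$ be mollifications of $\mu$, restricted to $\Omega$. By \eqref{J} on finitely many cubes, $\|DT_ku_j\|_{L^{p_1}(\Omega)}\le Ck^{1/p}$ for $k\ge1$, uniformly in $j$. Therefore $|\{|u_j|>k\}|\le Ck^{-1/p'}$, the gradients are bounded in measure, and a subsequence of $u_j$ converges in measure to some $u$ with $T_ku\in W^{1,1}_0(\Omega)$. Testing with $T_\sigma(u_i-u_j)$ gives
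\[ \int_{\{|u_i-u_j|<\sigma\}}(A(x,Du_i)-A(x,Du_j))\cdot(Du_i-Du_j)\dx\le2\sigma|\mu|(\Omega). \]
Since $\sigma$ is arbitrary, \eqref{growth} shows that $Du_j$ is a Cauchy sequence in measure. Its limit is $Du$, because $DT_ku_j\rightharpoonup DT_ku$ in $L^{p_1}$.
\end{proof}

\section{Regularity for reference problems}\label{sec.ref}
\subsection{Frozen equations in convex sets}
Let $A_0$ and $h_0$ be independent of $x$ and satisfy \eqref{growth} and \eqref{h.gen}. Put $H_0(t)\coloneqq th_0(t)$. A bounded weak solution $v\in W^{1,H_0}(B_r)$ of $\divo A_0(Dv)=0$ satisfies
\begin{equation}\label{lieb}
\sup_{B_{r/2}}H_0(|Dv|)\le c(\data)\fint_{B_r}H_0(|Dv|)\dx .
\end{equation}
If $A_0\in C^1(\R^n\setminus\{0\})$, this is \cite[Lemma 5.1]{Lie}. It applies with $g(t)=\int_0^th_0(s)\,ds/s$, which is comparable to $h_0$ and satisfies $p-1\le tg'/g\le q-1$.

In general, let $A_\eps(z)$ be a smooth average of $P^{\top}A_0(Pz)$ over matrices $P$ with $|P-\mathrm{Id}|\le\eps$. This field is smooth for $z\ne0$, satisfies \eqref{growth} with comparable constants, and obeys $|A_\eps(z)-A_0(z)|\le c\eps h_0(|z|)$. The solutions for $A_\eps$ with boundary values $v$ are bounded, and their energies are at most a constant times that of $v$. By monotonicity their gradients tend to $Dv$ in measure, so \eqref{lieb} passes to the limit.

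\begin{lemma}\label{lem.Lip}
Let $U\subset Q_{5/2}$ be open and convex. Let $v\in W^{1,H_0}(Q_{5/2})$ satisfy $|v|\le b$, vanish a.e.\ outside $U$, and solve $\divo A_0(Dv)=0$ in $U$. Then $|Dv|\le c(\data)\,b$ a.e.\ in $Q_2$.
\end{lemma}
\begin{proof}
By \eqref{lieb} and Caccioppoli's inequality, $\sup_{B_{r/2}}|Dv|\le cr^{-1}\sup_{B_{2r}}|v|$ whenever $B_{2r}\subset U$. It thus suffices to show that $|v(x)|\le cb|x-y|$ for $y\in\partial U\cap Q_{9/4}$ and $|x-y|<\rho\coloneqq1/30$.

Let $B_\rho(y_0)$ be an exterior ball of $U$ at $y$. Then $B\coloneqq B_{2\rho}(y_0)\subset Q_{5/2}$. Put
\[ \psi(x)\coloneqq2b\left(1-\rho^k|x-y_0|^{-k}\right)_+,\qquad k\coloneqq nL/\nu . \]
For $|x-y_0|>\rho$, the Hessian of $\psi$ has a positive eigenvalue $\tau$ of multiplicity $n-1$ and the eigenvalue $-(k+1)\tau$. In particular $D\psi$ is a local diffeomorphism there, so the chain rule applies a.e.\ and
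\[ \divo A_0(D\psi)\le\tau\,\frac{h_0(2|D\psi|)}{2|D\psi|}\,[(n-1)L-(k+1)\nu]\le0 . \]
The function $(\pm v-\psi)_+$ vanishes near $\partial B$ and a.e.\ in $B\setminus U$. Since $U\cap B$ is convex, it belongs to $W^{1,H_0}_0(U\cap B)$. Comparison, using the field $-A_0(-z)$ for $-v$, gives $|v|\le\psi\le cb|x-y|$ in $B$.
\end{proof}

\subsection{Boundedness and decay for homogeneous equations}
In this subsection we assume \eqref{density}, and no smallness.

\begin{lemma}\label{lem.bdd}
Let $Q_3$ be normalized, let $m_0\ge1$, and let $w$ be a homogeneous solution in $Q_3$ with $(F_w)_{Q_3}\le1$. There is $b\in\R$, equal to $0$ unless $Q_{5/2}\subset\Omega$, such that
\[ \sup_{Q_{5/2}}|w-b|+\int_{Q_{5/2}}\big(H(x,|Dw|)+F_w^\chi\big)\dx\le c(\data_*). \]
\end{lemma}
\begin{proof}
By \eqref{level}, $\N(w;Q_{2.9})\le c$. Lemma \ref{lem.key} then bounds $F_w$ in $L^\chi(Q_{2.9})$. If $Q_{2.8}\subset\Omega$, let $b$ be a median of $w$ in $Q_{2.9}$. Otherwise let $b=0$; then $w$ vanishes on a subset of $Q_{2.9}$ of measure at least $1/c$, by \eqref{density}. In both cases \eqref{tail} holds for $w$ in $Q_{2.9}$.

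For a large $k\ge1$, put
\[ k_i\coloneqq b+k+1-2^{-i},\quad P_i\coloneqq Q_{5/2+2^{-i-2}},\quad E_i\coloneqq P_i\cap\{w>k_i\},\quad Y_i\coloneqq\int_{E_i}F_w\dx . \]
Let $N_i\coloneqq\N((w-k_i)_+;P_{i+1})\le c$. Apply \eqref{level} with $I\subset(k_i,\infty)$ and with $\phi$ vanishing to the left of $I$. This gives $N_i\le c2^iY_i$.

By \eqref{tail}, $|Q_{5/2}\cap\{w\le k_0\}|\ge1$ for large $k$. Then \eqref{DG} and \eqref{J2} give $|E_{i+1}|\le c2^iN_i^{1/q}$. Lemma \ref{lem.key} for $(w-k_i)_+$ now yields
\[ Y_{i+1}\le cN_i|E_{i+1}|^{1/\chi'}\le c\,8^iY_i^{1+1/(q\chi')}. \]
Also $Y_0\le c|E_0|^{1/\chi'}\le ck^{-1/(p'\chi')}$. So $Y_i\to0$ if $k\equiv k(\data_*)$ is large enough. Hence $(w-b-k-1)_+$ is constant in $Q_{5/2}$, and the constant is zero. The lower bound is symmetric, and the energy bound follows from $\N(w;Q_{5/2})\le c$.
\end{proof}

\begin{lemma}\label{lem.decay}
If $w$ is a homogeneous solution in $10Q$ with $\N(w;10Q)\le m$, then $\N(w;Q)\le\vartheta\,\N(w;10Q)$ for some $\vartheta\equiv\vartheta(\data_*,m/m_0)<1$.
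\end{lemma}
\begin{proof}
We may assume that $Q=Q_1$, that $Q_{10}$ is normalized, and that $\N(w;Q_{10})=1$. Constants now depend also on the original ratio $m/m_0$. Lemma \ref{lem.key} gives $\|F_w\|_{L^\chi(Q_{10})}\le c$. Put
\[ e_I(E)\coloneqq\frac1{|I|}\int_{E\cap\{w\in I\}}H(x,|Dw|)\dx,\qquad D\coloneqq Q_9\setminus\overline{Q_2}. \]
We shall find $\sigma_*>0$ such that, for $I=(k,k+\sigma)$ with $k\ge0$ and $\sigma\le\sigma_*$,
\begin{equation}\label{hole}
e_I(Q_1)\ge1/2\quad\Longrightarrow\quad e_I(Q_{10}\setminus Q_1)\ge\sigma_*^{q-1}.
\end{equation}
Since $e_I(Q_{10})\le1$, this gives $e_I(Q_1)\le\vartheta\coloneqq\max\{1/2,1-\sigma_*^{q-1}\}$. Negative intervals are symmetric, and general intervals are handled by subdivision. So let $e_I(Q_1)\ge1/2$.

\textit{Step 1: Both sides of the level $k$ occupy a fixed part of $D$.} Use \eqref{level} with $\zeta=1$ on $Q_2$ and $\supp\zeta\subset Q_3$. The choice $\phi=\phi_I$ gives $\int_{D\cap\{w>k\}}F_w\dx\ge1/c$. If $Q_3\subset\Omega$, the choice $\phi=\phi_I-1$ gives $\int_{D\cap\{w<k+\sigma\}}F_w\dx\ge1/c$. On the other hand, $F_w\le h(x,\sqrt d)+H(x,|Dw|)/\sqrt d$, so that
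\[ \int_{Q_{10}\cap\{|w-k|\le d\}}F_w\dx\le10^nd^{(p-1)/2}+2\sqrt d\qquad\text{for }0<d\le1 . \]
Fix $d_0\le1$ small, and let $\sigma\le d_0$. H\"older's inequality gives
\begin{equation}\label{two}
|D\cap\{w>k+d_0\}|\ge1/c,\qquad|D\cap\{w\le k\}|\ge1/c,
\end{equation}
the second bound provided $Q_3\subset\Omega$. If $Q_3\not\subset\Omega$, apply \eqref{density} to a cube of side $6$ centered in $Q_3\setminus\Omega$. We get $|D\setminus\Omega|\ge6^n/4-2^n\ge1$, so \eqref{two} holds again.

\textit{Step 2: Proof of \eqref{hole}.} Let $\sigma\le d\le d_0$ and $J\coloneqq(k,k+d)$. Take $\zeta\in C_0^\infty(Q_{10}\setminus\overline{Q_1})$ with $0\le\zeta\le1$ and $\zeta=1$ on $D$. The function $\phi_I-\phi_J$ takes values in $[0,1]$ and vanishes outside $J$. Testing with $(\phi_I-\phi_J)(w)\zeta^q$, we get
\[ \frac\nu d\int_{\{w\in J\}}H(x,|Dw|)\zeta^q\dx\le Le_I(Q_{10}\setminus Q_1)+c\int_{\{w\in J\}}F_w\zeta^{q-1}\dx . \]
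Distinguishing whether $\zeta|Dw|\ge t$ or not, we see that $F_w\zeta^{q-1}\le t^{-1}H(x,|Dw|)\zeta^q+h(x,t)$. We take $t=2cd/\nu$ and absorb. If $e_I(Q_{10}\setminus Q_1)\le d^{q-1}$, we obtain
\[ \int_{D\cap\{w\in J\}}H(x,|Dw|)\dx\le c\,d\,h_{Q_{10}}(d). \]
Then \eqref{J} gives $\|Dw\|_{L^{p_1}(D\cap\{w\in J\})}\le cd$. With $S_d\coloneqq D\cap\{k+d/2<w<k+d\}$, \eqref{DG} and \eqref{two} yield
\[ d\le c\int_{S_d}|Dw|\dx\le cd\,|S_d|^{1/p_1'}, \]
so that $|S_d|\ge1/\tilde c$.

Fix an integer $i_*>9^n\tilde c$ and put $\sigma_*\coloneqq2^{-i_*}d_0$. If \eqref{hole} failed, the disjoint sets $S_{2^{-i}d_0}$, $0\le i\le i_*$, would have total measure larger than $|D|$. This is impossible.
\end{proof}

\subsection{Gradient integrability for homogeneous equations}
From here on we use the smallness of $\delta$. By Lemma \ref{lem.JN}, $\data_*$ is then determined by $\data$.

\begin{lemma}\label{lem.cpt}
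There is $\Gamma_0\equiv\Gamma_0(\data)\ge1$ such that for every $\eps>0$ there is $\delta\equiv\delta(\data,\eps)>0$ with the following property. Assume \eqref{osc} and \eqref{dom}, and let $w$ be a homogeneous solution in $3Q$. Then
\[ \fint_{3Q}F_w\dx\le\lambda\le\delta m_0\ell(Q)^{1-n}\quad\Longrightarrow\quad\fint_{2Q}(F_w-\Gamma_0\lambda)_+\dx\le\eps\lambda . \]
\end{lemma}
\begin{proof}
The constant $\Gamma_0$ is fixed in Step 3. Suppose that the statement fails for some $\eps$, along $\delta_j\to0$, with $A_j,h_j,\Omega_j,w_j$. After scaling, $Q=Q_1$, $\lambda=1$, the cube $Q_3$ is normalized, and the thresholds $m_0$ tend to infinity. We pass to subsequences without comment and write $P\coloneqq Q_{5/2}$.

\textit{Step 1: The limit objects.} By the Arzel\`a--Ascoli theorem, $(A_j)_{Q_3}\to A_0$ and $(h_j)_{Q_3}\to h_0$ locally uniformly. The limits satisfy \eqref{growth} and \eqref{h.gen}, and $h_0(1)=1$.

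Every pair $(Q_3,t)$ is eventually admissible. So \eqref{osc} gives $A_j(\cdot,z)\to A_0(z)$ in $L^1(Q_3)$ for each $z$. Lemma \ref{lem.JN} shows that $h_j(\cdot,1)^{\pm1}$ are eventually bounded in each $L^s(Q_3)$, $s<\infty$. By \eqref{growth},
\[ |A_j(x,z_1)-A_j(x,z_2)|\le c_t\,h_j(x,1)|z_1-z_2|^{\min\{p-1,1\}}\qquad\text{for }|z_1|,|z_2|\le t . \]
A finite net in $\{|z|\le t\}$ therefore yields
\begin{equation}\label{unif}
\sup_{|z|\le t}|A_j(\cdot,z)-A_0(z)|\to0\quad\text{in }L^s(Q_3),\qquad\text{for all }t,s<\infty .
\end{equation}

Let $v_j\coloneqq w_j-b_j$, with $b_j$ from Lemma \ref{lem.bdd}. By that lemma and \eqref{J2}, $v_j\to v$ a.e.\ and weakly in $W^{1,p_1}(P)$, with $|v|\le c(\data)$. Also, $A_j(\cdot,Dv_j)$ is bounded in $L^\chi(P)$.

If $P\subset\Omega_j$ for all $j$, put $U\coloneqq P$. Otherwise we may assume that $b_j=0$ for all $j$, and we apply Blaschke's selection theorem to the convex sets that \eqref{dom} gives for $P$. We get an open convex set $U\subset P$, possibly empty, such that $\one_{\Omega_j\cap P}\to\one_U$ in $L^1$ and each compact subset of $U$ eventually lies in $\Omega_j$. In both cases $v=0$ a.e.\ in $P\setminus U$, and $Dv_j\to0=Dv$ in measure there.

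\textit{Step 2: Convergence of the gradients in $U$.} We argue as in \cite{BM}. Let $\varphi$ be Lipschitz and $0\le\zeta\in C_0^\infty(U)$, and put
\[ X_j\coloneqq(A_j(x,Dv_j)-A_j(x,D\varphi))\cdot(Dv_j-D\varphi)\ge0 . \]
Testing with $\zeta T_\sigma(v_j-\varphi)$ and using \eqref{unif}, we get
\[ \limsup_{j\to\infty}\int_{\{|v_j-\varphi|<\sigma\}}\zeta X_j\dx\le c_\zeta\sigma-\int\zeta A_0(D\varphi)\cdot DT_\sigma(v-\varphi)\dx . \]
The right-hand side tends to $0$ as $\sigma\to0$. Since $v_j\to v$ a.e., it follows that $X_j\to0$ in measure on $U\cap\{v=\varphi\}$. Both $Dv_j$ and $h_j(\cdot,1)^{-1}$ are bounded in $L^1$. Hence \eqref{growth} gives $Dv_j\to D\varphi=Dv$ in measure on that set. A Sobolev function agrees with a Lipschitz function outside a set of arbitrarily small measure, so $Dv_j\to Dv$ in measure in $P$.

\textit{Step 3: Conclusion.} By \eqref{unif} and Vitali's theorem, $A_j(\cdot,Dv_j)\to A_0(Dv)$ in $L^1(P)$. Thus $\divo A_0(Dv)=0$ in $U$. Fatou's lemma for $A_j(\cdot,Dv_j)\cdot Dv_j$ shows that $v\in W^{1,H_0}(P)$. Lemma \ref{lem.Lip} then gives $|A_0(Dv)|\le\nu\Gamma_0$ in $Q_2$, for some $\Gamma_0(\data)\ge1$. Since $\nu F_{w_j}\le|A_j(\cdot,Dv_j)|$, we obtain $\int_{Q_2}(F_{w_j}-\Gamma_0)_+\dx\to0$, a contradiction.
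\end{proof}

\begin{proposition}\label{prop.RH}
For every $s>1$ there are $\delta,\delta_1>0$, depending on $\data$ and $s$, such that \eqref{osc} and \eqref{dom} imply $\mathrm{RH}(s,m,N)$ for all $m>0$, with $N\equiv N(\data,s,m/m_0)$. If $m\le\delta_1m_0$, one can take $N=2^{n+2}\Gamma_0$.
\end{proposition}
\begin{proof}
Choose $\eps$ so that \eqref{small} holds with $\Gamma=\Gamma_0$, $\gamma=s$ and $\omega\equiv1$. Take $\delta\le\min\{\delta_0,1/4\}$ from Lemma \ref{lem.cpt}. Let $w$ be a homogeneous solution in $2Q_*$ with $\N(w;2Q_*)\le m$.

Assume first that $m\le\delta_1m_0$, with $\delta_1\le1$. If $Q$ and $\lambda$ satisfy \eqref{stop} for $F=F_w$, then Lemma \ref{lem.key} gives $\lambda\le c(\data)\,m\,\ell(Q)^{1-n}$. For $\delta_1\coloneqq\delta/c$, Lemma \ref{lem.cpt} applies. Lemma \ref{lem.real} with $g=0$ then gives the assertion.

In general, choose $k$ with $\vartheta^km\le\delta_1m_0$, and divide $Q_*$ into congruent cubes $P$ of side $10^{-k}\ell(Q_*)/2$. Then $10^k(2P)\subset2Q_*$, so Lemma \ref{lem.decay} gives $\N(w;2P)\le\delta_1m_0$. Apply the first case to each $P$ and sum.
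\end{proof}

\section{Comparison estimates}\label{sec.comp}
Here $\Omega$ is arbitrary and only \eqref{muck} is assumed. Let $u$ be a weak solution in $3Q$, and put $P\coloneqq\frac52Q$. Let $w\in u+W^{1,H}_0(\Omega\cap P)$ be the homogeneous solution in $P$.

\begin{lemma}\label{lem.comp}
Suppose that, for some $\lambda,m>0$ and $\eta\in(0,1]$,
\[ \fint_{3Q}F_u\dx\le\lambda\le m\,\ell(Q)^{1-n},\qquad|\mu|(3Q)\le\eta\lambda\,\ell(Q)^{n-1}. \]
Then $\N(w;P)\le c(\data)\lambda\,\ell(Q)^{n-1}$, and
\[ \fint_Ph(x,|Du-Dw|)\dx\le c\,\eta^\varsigma\lambda \]
with $\varsigma\equiv\varsigma(\data_*)>0$ and $c\equiv c(\data_*,m/m_0)$.
\end{lemma}
\begin{proof}
We may assume that $Q=Q_1$, $\lambda=1$ and $Q_3$ is normalized. Put $v\coloneqq u-w$ and $X\coloneqq A(x,Du)-A(x,Dw)$. Then $\int X\cdot D\varphi\dx=\int\varphi\mu\dx$ for all $\varphi\in W^{1,H}_0(\Omega\cap P)$.

\textit{Step 1: The bound for $\N(w;P)$.} Let $\psi\in W^{1,H}_0(\Omega)$ with $|\psi|\le1$, and take $\varphi=\sigma^{-1}(T_\sigma v+\psi|T_\sigma v|)$. Since $(1+\psi\operatorname{sign}v)X\cdot Dv\ge0$, we get
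\[ \int\sigma^{-1}|T_\sigma v|\,X\cdot D\psi\dx\le2\eta . \]
Let $\sigma\to0$, and recall that $X=0$ a.e.\ on $\{v=0\}$. Using also $-\psi$, we find $|\int X\cdot D\psi\dx|\le2\eta$.

Now take $\psi=\phi_I(w)\zeta$, where $\zeta\in C_0^\infty(Q_3)$, $0\le\zeta\le1$ and $\zeta=1$ on $P$. The equation for $u$ gives $\int A(x,Dw)\cdot D\psi\dx\le3\eta$. Since $Dw=Du$ a.e.\ outside $P$,
\[ \frac\nu{|I|}\int_{P\cap\{w\in I\}}H(x,|Dw|)\dx\le3\eta+L\int F_u|D\zeta|\dx\le c . \]
Thus $\N(w;P)\le c$. Also $\N(u;P)\le c$, by \eqref{level}. Lemma \ref{lem.key} now gives
\begin{equation}\label{equi}
\|h(\cdot,|Dv|)\|_{L^\chi(P)}\le c .
\end{equation}

\textit{Step 2: Smallness in measure.} Put $\tau\coloneqq\sqrt\eta$ and $G\coloneqq|Dv|\one_{\{|v|<1,\ |Dv|>\tau|Du|\}}$. Where $G>0$, we have $G\le|Du|+|Dw|\le3G/\tau$, and hence $X\cdot Dv\ge\nu\tau H(x,G)/3$. Testing with $T_1v$ gives $\int_PH(x,G)\dx\le c\tau$. By \eqref{J2}, $\int_PG\dx\le c\tau^{1/q}$.

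Let $b$ be a median of $u$ in $P$, and put
\[ f\coloneqq\min\{1,(2-\tau|u-b|)_+\}\,T_1v\in W^{1,1}_0(P). \]
Then $|Df|\le G+2\tau|Du|\one_{\{|u-b|<2/\tau\}}$. By \eqref{tail} and Poincar\'e's inequality,
\[ \int_P(|f|+|Df|)\dx+|P\cap\{|u-b|>1/\tau\}|\le c\,\tau_1,\qquad\tau_1\coloneqq\tau^{\min\{1/q,1/p'\}} . \]
On $\{|u-b|\le1/\tau,\ |f|<1\}$ we have $f=v$, and so $Df=Dv$ a.e. Therefore $|\{|Dv|>t\}|\le c\tau_1/t$ for $t\le1$. With \eqref{equi}, this yields
\[ \int_Ph(x,|Dv|)\dx\le ct^{p-1}+c(\tau_1/t)^{1/\chi'}. \]
It remains to take $t=\sqrt{\tau_1}$.
\end{proof}

\section{Proofs of the main theorems}\label{sec.proof}
\subsection{Proof of Theorems \ref{thm.gen} and \ref{thm.iff}}
Condition \eqref{muck} holds in both cases, by Lemma \ref{lem.JN} in the first. Existence is contained in Lemma \ref{lem.sola}. The rest of the proof has four steps.

\textit{Step 1: Approximation.} Fix a cube with $\ell(2Q_*)\le R$. Let $u$ be a SOLA, and let $m\ge2|\mu|(\Omega)/\nu$ be positive. For Theorem \ref{thm.gen} we take $m=2|\mu|(\Omega)/\nu$, since the case $\mu=0$ is trivial by \eqref{morrey}. Alternatively, let $u$ be a weak solution in $2Q_*$ with $\N(u;2Q_*)\le m$, and put $u_j\coloneqq u$.

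In both cases, Lemmas \ref{lem.key} and \ref{lem.sola} show that $F_{u_j}\to F_u$ in $L^1(2Q_*)$, and that $(F_u)_Q\le cm\,\ell(Q)^{1-n}$ for every cube $Q\subset2Q_*$. In Steps 1 and 2, constants depend on $\data_*$ and $m/m_0$.

\textit{Step 2: Comparison on the exit cubes.} Let $Q$ and $\lambda$ satisfy \eqref{stop} with $F=F_u$ and $g=\M(\mu)$, where $\eta$ is small. By Step 1, $\lambda\,\ell(Q)^{n-1}\le cm$. For large $j$ we have
\[ (F_{u_j})_{3Q}\le2\lambda,\qquad|\mu_j|(3Q)\le c(n)\eta\lambda\,\ell(Q)^{n-1}. \]
Let $w_j$ be the comparison function of Section \ref{sec.comp} for $u_j$. By Lemma \ref{lem.comp},
\[ \N(w_j;\tfrac52Q)\le c\lambda\,\ell(Q)^{n-1}\le c_1m,\qquad\fint_{2Q}h(x,|Du_j-Dw_j|)\dx\le c\eta^\varsigma\lambda . \]
Suppose that $\mathrm{RH}(s,c_1m,N)$ holds for some $s>1$. Divide $2Q$ into $4^n$ congruent cubes; their doubles lie in $\frac52Q$. Together with Lemma \ref{lem.key}, this gives
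\[ 2^{q-1}\left(\fint_{2Q}F_{w_j}^s\dx\right)^{1/s}\le c_2N\lambda, \]
where $c_1$ and $c_2$ do not depend on $s$ or $N$.

We have $F_{u_j}\le2^{q-1}[F_{w_j}+h(x,|Du_j-Dw_j|)]$, and $(t-\Gamma\lambda)_+\le t^s(\Gamma\lambda)^{1-s}$ for $t\ge0$. Letting $j\to\infty$, we obtain for every $\Gamma\ge1$
\[ \fint_{2Q}(F_u-\Gamma\lambda)_+\dx\le\left[(c_2N)^s\Gamma^{1-s}+c\eta^\varsigma\right]\lambda . \]
Once $\Gamma$ is fixed, we choose $\eta$ so that the bracket is at most $\eps\coloneqq2(c_2N)^s\Gamma^{1-s}$. Condition \eqref{small} then reads
\begin{equation}\label{choice}
C_\omega(2c_0)^\theta(c_2N/\Gamma)^{s\theta}(2^{n+1}\Gamma)^\gamma\le1/2 .
\end{equation}
If $s\theta>\gamma$, this holds for large $\Gamma$, and Lemma \ref{lem.real} gives \eqref{local} on $Q_*$.

\textit{Step 3: Choice of the exponent.} For Theorem \ref{thm.gen}, take $s\coloneqq2\max\{\gamma,1\}/\theta$, and take $\delta$ and $N$ from Proposition \ref{prop.RH}. Thus $\delta$ depends only on $\data$, $\gamma$ and $[\omega]$. This proves \eqref{local}. Only subcubes of $2Q_*$ were used, which is (i).

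In the situation of (ii) we have $s=2\gamma$. If $m/m_0$ is small in terms of $\data$ and $\gamma$, then $c_1$, $c_2$ and $N=2^{n+2}\Gamma_0$ depend only on $\data$. The choice $\Gamma\coloneqq2^{n+3}c_0(c_2N)^2$ satisfies \eqref{choice} for all $\gamma\ge1$. This proves (ii).

In Theorem \ref{thm.iff}, statement (a) is the case $\mu=0$ of (b). Conversely, (a) gives $\mathrm{RH}(\gamma,c_1m,N)$ for some $N$. The bound on $\N$ is inherited by subcubes. Hence Gehring's lemma \cite[Theorem 6.6]{Giu} and a covering give $\mathrm{RH}(s,c_1m,\tilde N)$ for some $s>\gamma$ and some $\tilde N$. Step 2 with $\theta=1$ then proves (b).

\textit{Step 4: The global estimate.} Let $d\coloneqq\diam\Omega$, and consider the cubes that meet $\Omega$ in a grid of side $\min\{R/2,d/n\}$. They lie in $\Omega^*$, where $\M(\mu)\ge(2d)^{1-n}|\mu|(\Omega)$. By \eqref{morrey}, each of them satisfies $(F_u)_{2Q}\le C\inf_Q\M(\mu)$. Inserting this in \eqref{local} and summing gives \eqref{global}.

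For (iii), let $x\in\Omega^*$. Only radii $r\le2d$ for which $B_r(x)$ contains a point $y\in\Omega$ matter in $\M(\mu)(x)$. On $\Omega\cap B_r(y)$ we have $\M(\mu)\ge(3r)^{1-n}|\mu|(B_r(x))$, and this set has measure at least $2^{-n}c_\Omega r^n$. Hence, for every $\sigma>0$,
\[ [\M(\mu)]^\sigma\le C\,\mathbf M\big(\one_\Omega[\M(\mu)]^\sigma\big)\quad\text{in }\Omega^*, \]
where $\mathbf M$ is the Hardy--Littlewood maximal operator. Choose $\sigma$ so small that $\omega\in A_{\gamma/\sigma}$, and apply Muckenhoupt's maximal theorem. \qed

\subsection{Proof of Theorem \ref{main.thm}}
Put $m_0\coloneqq(\delta/\Lambda)^{(p-1)/(q-p)}$. If $(Q,t)$ is admissible, then $t^{p-1}\le m_0\ell(Q)^{1-n}$, that is, $\Lambda\ell(Q)^\beta\le\delta t^{p-q}$. For $|z|=t$, conditions \eqref{A.x} and \eqref{a.osc} give
\[ \fint_Q|A(x,z)-A_Q(z)|\dx\le2Lt^{q-1}\fint_Q|a-(a)_Q|\dx\le2L\delta\,t^{q-1}\big[(a)_Q+t^{p-q}\big]=2L\delta\,h_Q(t). \]
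So \eqref{osc} holds with $2L\delta$ in place of $\delta$. Since $|\mu|(\Omega)/m_0=(\Theta/\delta)^{(p-1)/(q-p)}$, Theorem \ref{thm.gen} applies. \qed

\subsection{Proof of Theorem \ref{thm.sharp}}
The flux will be channeled through thin conducting tubes. For each integer $k\ge2$, let $b_k$ be a large number, fixed below in terms of $n,p,q,k$ only. Choose $\rho_k$ so small that $b_kr\le\varpi(r)$ for $r\le2\rho_k$ and $100nk\rho_k\le2^{-k}$. Put $x_k\coloneqq2^{-k}e_2$ and
\[ S_k\coloneqq x_k+[-k\rho_k,k\rho_k]e_1,\qquad a(x)^{1/\beta}\coloneqq\sup_kb_k\big(2\rho_k-\dist(x,S_k)\big)_+ . \]
Each function under the supremum is bounded by $\varpi(1)$ and has the modulus $\varpi$. So the same holds for $a^{1/\beta}$. The cubes $x_k+Q_{20k\rho_k}$ are disjoint and compactly contained in $B_1$.

Fix $k$, and apply \eqref{scale} with $x_0=x_k$, $r=\rho_k$, $\lambda=r^{1-n}$ and $t_0=\lambda^{1/(p-1)}$. This preserves masses, the form of \eqref{model} and the estimate \eqref{local}, and it multiplies $a$ by $\rho_k^{-\beta}$. In the new variables put
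\[ S\coloneqq[-k,k]e_1,\qquad\Sigma_i\coloneqq\{x:\dist(x,S)<i\},\qquad Q\coloneqq Q_{10k}. \]
Then $a\ge b_k^\beta$ on $\Sigma_1$, $a=0$ on $2Q\setminus\Sigma_2$, and $|\Sigma_2|\le ck$.

Fix $0\le\xi\in C_0^\infty(B_1)$ with $\int\xi\dx=1/2$. Let $u$ be the weak solution with datum $\mu\coloneqq\xi(\cdot-ke_1)-\xi(\cdot+ke_1)$; it is a SOLA. We have $\int\varphi\mu\dx=\int\Xi\,D_1\varphi\dx$, where $\Xi\coloneqq\int_{-k}^k\xi(\cdot-te_1)\,dt\le c\one_{\Sigma_1}$. Testing with $u$ and using Young's inequality, we get
\[ \int(|Du|^p+a|Du|^q)\dx\le c\int_{\Sigma_1}|Du|\dx\le\int a|Du|^q\dx+ck\,b_k^{-\beta/(q-1)}. \]
We can therefore fix $b_k$ so large that $\int_{2Q}|Du|^{p-1}\dx\le1$.

Next, test with a function $\varphi\in C_0^\infty(Q)$ such that $\varphi(x)=x\cdot e_1$ on $\Sigma_2$ and $|D\varphi|\le c(n)$. Since $\int\varphi\mu\dx=k$, this gives $Y\coloneqq\int_{2Q}F_u\dx\ge k/c$. For large $k$ we thus have $\int_{\Sigma_2}F_u\dx\ge Y-1\ge Y/2$, and hence $Yk^{-1/\gamma'}\le c\|F_u\|_{L^\gamma(Q)}$.

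On the other hand, $\M(\mu)(x)\le c\sum_\pm(1+|x\pm ke_1|)^{1-n}$. As $\gamma>1$, it follows that $\|\M(\mu)\|_{L^\gamma(Q)}=o(k^{1/\gamma})$. If \eqref{local} held for all large $k$, we would obtain
\[ Yk^{-1/\gamma'}\le cYk^{-n/\gamma'}+o(k^{1/\gamma}). \]
The first term on the right can be absorbed, leaving $Y=o(k)$. This contradicts $Y\ge k/c$. \qed

\end{document}
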